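# Stable retrieval of extensively many spike-timing patterns in associative memory networks of spiking neurons

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $N$ conductance-based neurons that store $P$ random periodic firing patterns through a balanced spike-timing-dependent learning rule. Yoshioka's Floquet analysis of this model applies to $N\to\infty$ at fixed $P$, and to perturbations correlated only with the retrieved pattern. We remove both restrictions and prove nonlinear stability. The remaining perturbations give a second, transverse criterion, which involves the Fourier coefficients of the learning window. When both criteria hold, up to $cN/\ln N$ patterns are stored as exponentially stable periodic orbits on which every neuron fires correctly. If the single neuron is also globally entrained by the retrieval current, a number of patterns proportional to $N$ is retrieved for all time, from basins whose size is independent of $N$. The fraction of misfiring neurons is then exponentially small in the inverse load. For Hodgkin–Huxley neurons with strong coupling we verify all hypotheses analytically and find the transverse stability boundary in closed form. Beyond this boundary retrieval is unstable although the earlier criterion is satisfied.

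## 1. Introduction

Sequences of spikes are replayed in the hippocampus [1], and a recurrent network that serves as a memory for such sequences must hold many of them in one set of synapses. Each sequence has to survive both errors in the cue and interference from the others.

For binary neurons this problem has a rigorous theory. The Hopfield model stores order $N/\ln N$ static patterns without error [2], and order $N$ patterns with a small fraction of errors [3]. Komlós and Paturi [4] established macroscopic basins of attraction in both regimes. Murer and Loeliger [5] proved that threshold units in discrete time memorize a random sequence of length of order $N/\ln N$ in a single pass. Extensively many limit cycles in spin networks have been treated by path-integral methods [6,7]. In particular, Aguilera and De Martino [7] found that a cycle which is stable at zero load can be lost at every positive load.

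For spiking neurons in continuous time, capacities have mostly been obtained by simulation. This is the case for phase-coded patterns in integrate-and-fire networks [8,9], and for random spike trains stored with optimized weights [10]. These networks have no known energy function. Their timing errors are never rounded away, and a missing or additional spike is not a small perturbation of the neuron concerned.

Yoshioka [11] introduced a network of Hodgkin–Huxley neurons with a spike-timing-dependent learning rule, and showed that crosstalk vanishes as $N\to\infty$ at fixed $P$ if the learning window has zero mean. In [12] he reduced the linear stability of the retrieval state to a finite eigenvalue problem. That reduction assumes that the perturbation is correlated only with the retrieved pattern. It does not decide whether other patterns can grow, whether a finite network has a retrieval attractor, or how large $P$ may be.

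Here we answer these questions for general conductance-based neurons. We obtain error-free attractors for $P\le cN/\ln N$ (Theorem 1), and retrieval for all time with $P$ proportional to $N$ (Theorem 2). Both results require a transverse criterion in addition to that of [12], and strict violation of this criterion causes nonlinear instability (Theorem 3). Both cases occur for Hodgkin–Huxley neurons (Theorem 4). To our knowledge, this is the first proof of extensive capacity for a Hebbian network of conductance-based spiking neurons.

Several of our tools are familiar. Recursions for perturbed firing times go back to [13,14], and the separation of transverse modes follows [15]. Section 4.4 is a cavity argument in the spirit of [16], and Lemma 2 is an input-to-state stability estimate in the sense of [17]. The step that handles spikes is the observation that a small set of neurons, however it misfires, has a small projection on the space spanned by the patterns.

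Section 2 defines the model, and section 3 states the conditions on the retrieval state. Section 4 constructs stable orbits of the finite network. Section 5 treats extensive loading, and section 6 the loss of transverse stability. Section 7 discusses the scope of the results. Estimates on single neurons are proved in the appendices.

## 2. Associative memory networks of conductance-based neurons

### 2.1 Network dynamics

Neuron $i$ has potential $v_i$ and gating variables $w_i$. We write $x_i=(v_i,w_i)\in\mathbb R\times[0,1]^n$ and
$$\dot x_i=F(x_i)+eI_i(t),\qquad e=(1,0,\ldots,0)^{\mathsf T}.\tag{1}$$
We assume that $F$ is $C^2$, that the gating variables cannot leave $[0,1]$, and that the first component $f$ of $F$ satisfies $f(x)\operatorname{sgn}v\le C-c|v|$ for some $C,c>0$. The Hodgkin–Huxley equations have these properties.

Spikes are detected with a threshold $\theta$ and a dead time $\tau_r>0$:
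$$t_i(k+1)=\inf\{t\ge t_i(k)+\tau_r:\ v_i(t)\ge\theta\}.\tag{2}$$
This is our only change to the model of [12], where every upward crossing counts. It bounds the firing rate of strongly disturbed neurons. We compare the two rules after Theorem 1.

The direct interaction and the global inhibition have kernels that vanish for $t<0$ and are given for $t\ge0$ by
$$S_{\rm PP}(t)=A_{\rm PP}\frac{e^{-t/\tau_{{\rm PP},1}}-e^{-t/\tau_{{\rm PP},2}}}{\tau_{{\rm PP},1}-\tau_{{\rm PP},2}},\qquad 
S_{\rm IP}(t)=-A_{\rm IP}\frac{e^{-t/\tau_{{\rm IP},1}}-e^{-t/\tau_{{\rm IP},2}}}{\tau_{{\rm IP},1}-\tau_{{\rm IP},2}},$$
with $\tau_{\cdot,1}>\tau_{\cdot,2}>0$. Put $S=(S_{\rm PP},S_{\rm IP})$, and let $S'$ be its right derivative. The output of neuron $j$ is $y_j(t)=\sum_kS(t-t_j(k))$, and the currents are
$$I_i=(Ky)_i=\sum_jJ_{ij}y_j^{\rm PP}+\frac1N\sum_jy_j^{\rm IP}.\tag{3}$$

The output $y_j$ is a linear function of four variables $\sigma_j\in\mathbb R^4$, each of which decays exponentially and jumps by one at a spike. Let $\rho_j\in[0,1]$ be the exponential of minus the time since the last spike. The complete state of a neuron is $Z_j=(x_j,\sigma_j,\rho_j)$. Every initial state determines a unique solution for all later times.

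### 2.2 Learning rule

The phases $q_i^\mu$, $\mu=1,\ldots,P$, are independent and uniform on $\{0,\ldots,Q-1\}$, where $Q\ge2$ is fixed. The weights are
$$J_{ij}=\frac1N\sum_{\mu=1}^PW_{q_i^\mu-q_j^\mu},\qquad\sum_{q=0}^{Q-1}W_q=0.\tag{4}$$
Here $W_q$ is any real $Q$-periodic sequence with zero sum. In [12] it is the periodized learning window sampled at the $Q$ phases. With $\omega=e^{2\pi\mathrm i/Q}$,
$$W_q=\sum_{m=1}^{Q-1}\hat W_m\omega^{mq},\qquad \hat W_m=\frac1Q\sum_qW_q\omega^{-mq}.$$
We measure the load by
$$\alpha=\frac{P+\ln N}{N}.$$

From now on $C,c>0$ and $\lambda\in(0,1)$ denote constants that may change from line to line and never depend on $N$ or $P$. Single-neuron quantities have the Euclidean norm $|\cdot|$, or the $L^2$ norm if they are functions of time. The supremum in time is written $|\cdot|_\infty$. For the network we use
$$\|u\|^2=\frac1N\sum_i|u_i|^2,$$
with the corresponding inner product $\langle\cdot,\cdot\rangle$ and operator norm. The projection on the coordinates in a set $B$ is $1_B$.

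## 3. Perfect retrieval state

### 3.1 The periodic solution and two stability criteria

Take pattern 1 as the retrieved pattern, with sublattices $U_q=\{i:q_i^1=q\}$. In the perfect retrieval state of [11,12] the sublattices fire in turn at intervals $\Delta$, so the period is $\tilde T=Q\Delta$. A sublattice that fires at time zero receives the current
$$I^*(t)=\frac1Q\sum_{j\in\mathbb Z}\big[W_{-j}S_{\rm PP}(t-j\Delta)+S_{\rm IP}(t-j\Delta)\big].\tag{5}$$
Our standing assumption is the existence of this state, together with what [12] calls the stability of sublattices.

**(R)** Equation (1) with input $I^*$ has a $\tilde T$-periodic solution $x^*$ in the interior of the state space, with all Floquet multipliers inside the unit circle. Moreover $v^*(0)=\theta$, $c_0:=\dot v^*(0)>0$, $v^*<\theta$ on $[\tau_r,\tilde T)$, and $2\tau_r<\tilde T$.

Theorems 2 and 3 also use global entrainment, which is again a property of one neuron.

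**(E)** Every solution of (1) with input $I^*$ converges to $x^*$.

Let $\Gamma(s)$ be the response of $v(0)$ to a unit displacement of $v(-s)$ in the variational equation along $x^*$. For $j\ge1$ define the exponentially decaying sequences
$$(a_j,b_j)=\frac1{c_0Q}\int_0^{j\Delta}\Gamma(s)\,S'(j\Delta-s)\,ds,\tag{6}$$
and the characteristic functions
$$D_\parallel(\zeta)=1-\sum_{j\ge1}(W_ja_j+b_j)\zeta^{-j},\qquad D_m(\zeta)=1-\hat W_m\sum_{j\ge1}a_j\zeta^{-j}.\tag{7}$$
Invariance under time shifts gives $D_\parallel(1)=0$. The longitudinal and transverse criteria are the following.

**(L)** The only zero of $D_\parallel$ in $|\zeta|\ge1$ is a simple zero at $\zeta=1$.

**(T)** None of $D_1,\ldots,D_{Q-1}$ has a zero in $|\zeta|\ge1$.

Section 4.2 shows that (L) is Floquet stability in the dynamics of sublattices, which is the criterion of [12]. Condition (T) is the additional one. It holds, for example, if $\max_m|\hat W_m|\sum_j|a_j|<1$.

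### 3.2 Response of one neuron during one cycle

Shift time so that sublattice $q$ fires at $t_q=(q+\frac12)\Delta$. Denote its state, input and output by $Z_q^*$, $I_q^*$ and $y_q^*$. The same symbols without a subscript now denote the corresponding network vectors. Let $\mathcal I=[0,\tilde T+\Delta/4]$.

Start a neuron of $U_q$ at $Z_q^*(0)+z$ and give it the input $I_q^*+h$, with $h\in L^2(\mathcal I)$. For $u=(z,h,s)$ with $|s|\le\Delta/4$, define
$$\Psi(u)=(z',o),\qquad z'=Z(\tilde T+s)-Z_q^*(0),\qquad o=(y-y_q^*)|_{\mathcal I}.$$
The variable $s$ will absorb the drift of the collective phase. We put $|u|^2=|z|^2+|h|^2+s^2$.

To first order, $\delta\dot x=DF(x_q^*)\delta x+eh$, the spike moves by $\delta t=-\delta v(t_q)/c_0$, and this adds $-S'(t-t_q)\delta t$ to the output. We therefore write
$$z'=\mathsf Az+\mathsf Bh+\varphi s+R^z(u),\qquad o=\mathsf Cz+\mathsf Dh+R^o(u),\tag{8}$$
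where $\varphi=\dot Z_q^*(0)$, the four operators are bounded and depend only on $q$, and $R=(R^z,R^o)$ is the remainder. The matrix $\mathsf A$ is block triangular. Its diagonal blocks are the monodromy matrix of $x_q^*$, the decay matrix of $\sigma$, and zero. Hence its spectral radius is less than one.

Call $u$ *$\eta$-small* if $|z|,|h|_\infty,|s|\le\eta$. The next two lemmas are proved in Appendix A. They hold for all sufficiently small $\eta$, with constants independent of $\eta$.

**Lemma 1.** If $u^\circ$ is $\eta$-small, then for every $u$
$$|R(u)-R(u^\circ)|\le C\min\{1,\ \eta+|u-u^\circ|\}^{1/2}\,|u-u^\circ|.\tag{9}$$
If $|u|\le c$, the neuron fires exactly once in $\mathcal I$, at time $t_q+O(|u|)$. On $\eta$-small points, $|o(u)-o(u^\circ)|_\infty\le C|u-u^\circ|$ and $|\dot o|_\infty\le C$.

**Lemma 2.** Assume (E), and let $u^\circ$ be $\eta$-small with $z'(u^\circ)=z^\circ$. Every sequence $z(k+1)=z'(z(k),h(k),s(k))$ satisfies
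$$|z(k)-z^\circ|\le C\lambda^k|z(0)-z^\circ|+C\sum_{j<k}\lambda^{k-1-j}\big(|h(j)-h^\circ|+|s(j)-s^\circ|\big).\tag{10}$$
For arbitrary $u^\circ$, the same bound holds with $C(1+|u^\circ|)$ added on the right.

## 4. Stability of the retrieval state in a finite network

Throughout sections 4, 5 and 6.1, $\alpha$ is smaller than a suitable constant. We assume (L), and in sections 4.3, 4.4 and 5 we also assume (T).

### 4.1 Decomposition of the coupling

Let $\xi^{\mu m}_i=\omega^{mq_i^\mu}$. Let $\Phi$ be the matrix with the columns
$$f_q=\sqrt Q\,1_{U_q}(1,\ldots,1)^{\mathsf T},\qquad f_{q\mu m}=\sqrt Q\,1_{U_q}\xi^{\mu m}\quad(\mu>1,\ m\ne0).$$
There are at most $Q^2P$ columns. The rows are independent and have identity second-moment matrix. Conditioning on $q_i^1$ and applying Hoeffding's inequality shows that they are sub-Gaussian, with a constant depending only on $Q$. A unitary change of Fourier basis makes them real.

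We use Theorem 5.39 of [18]: an $N_1\times N_2$ matrix with independent isotropic sub-Gaussian rows has all its singular values within $C\sqrt{N_2}+t$ of $\sqrt{N_1}$, with probability at least $1-2e^{-ct^2}$. Apply it to $\Phi$ with $t^2=C\ln N$. Apply its upper bound to the rows in each set $B$, with $t^2=C[\ln N+|B|\ln(eN/|B|)]$, and take a union bound.

We obtain an event $\mathcal G$ of probability at least $1-N^{-3}$ with two properties. First, the Gram matrix of the columns, for $\langle\cdot,\cdot\rangle$, is within $C\sqrt\alpha$ of the identity. In particular $|U_q|/N=1/Q+O(\sqrt\alpha)$. Second, the orthogonal projection $\Pi$ on the span of the columns satisfies, for every set $B$,
$$\|\Pi1_B\|=\|1_B\Pi\|\le C\kappa(|B|/N),\qquad \kappa(\beta)=\sqrt{\alpha+\beta\ln(e/\beta)}.\tag{11}$$
We work on $\mathcal G$. We have $K=\Pi K\Pi$. Each column is supported in one sublattice, so $\Pi$ commutes with $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ acting neuron by neuron.

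Let $H_\parallel$ be the span of the $f_q$. Project the remaining columns off $H_\parallel$, and multiply the resulting matrix by the inverse square root of its Gram matrix. This produces orthonormal vectors $\tilde f_{q\mu m}$, supported in $U_q$, and changes the matrix by $O(\sqrt\alpha)$ in operator norm. With $H_{\mu m}=\operatorname{span}_q\tilde f_{q\mu m}$,
$$\mathbb C^N=H_\parallel\oplus\bigoplus_{\mu>1,\,m\ne0}H_{\mu m}\oplus\ker\Pi.\tag{12}$$

Define $K_0$ to be zero on $\ker\Pi$, and on the other summands put
$$(K_0y)_q=\frac1Q\sum_{q'}\big(W_{q-q'}y_{q'}^{\rm PP}+y_{q'}^{\rm IP}\big)\ \text{ on }H_\parallel,\qquad (K_0y)_q=\frac{\hat W_m}Q\sum_{q'}y_{q'}^{\rm PP}\ \text{ on }H_{\mu m}.\tag{13}$$
The subscript $q$ denotes the value on $U_q$ in the first formula, and the coefficient of $\tilde f_{q\mu m}$ in the second. The construction commutes with complex conjugation, so $K_0$ is real.

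Pattern $\mu>1$ contributes
$$\frac1Q\sum_{m\ne0}\sum_{q,q'}\hat W_mf_{q\mu m}\langle f_{q'\mu m},\cdot\rangle$$
to $J$. Pattern 1 and the inhibition act on sublattice averages by the first formula of (13), with $|U_{q'}|/N$ in place of $1/Q$. Since also $K_0y^*=I^*$, we conclude that
$$\|K-K_0\|\le C\sqrt\alpha,\qquad \sup_t\|I^\times(t)\|\le C\sqrt\alpha,\qquad I^\times:=Ky^*-I^*.\tag{14}$$
The vector $I^\times$ is the crosstalk of the finite network.

### 4.2 Floquet multipliers

With coupling $K_0$, the linearized input obeys $h=K_0(\mathsf Cz+\mathsf Dh)$. On $U_q$, the function $\mathsf Dh$ depends only on $h$ before $t_q$ and vanishes before $t_q$. Hence $(K_0\mathsf D)^{Q+1}=0$, and $\mathsf G=(1-K_0\mathsf D)^{-1}$ is bounded. The monodromy operator is
$$M=\mathsf A+\mathsf B\mathsf GK_0\mathsf C.$$
It respects the decomposition (12). It acts as a matrix $M_\parallel$ on $H_\parallel$, as a matrix $M_m$ on every $H_{\mu m}$, and as $\mathsf A$ on $\ker\Pi$. These matrices do not depend on $N$ or $P$. The analysis of [12] covers $M_\parallel$ and $\mathsf A$.

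We claim that the eigenvalues of $M_\parallel$ of modulus at least one are, with algebraic multiplicity, the numbers $\zeta^Q$ with $D_\parallel(\zeta)=0$ and $|\zeta|\ge1$. The same relation holds between $M_m$ and $D_m$.

Indeed, the spectral subspace of these eigenvalues corresponds exactly to the linearized solutions that exist for all time and grow at most polynomially as $t\to-\infty$. Number the spikes of the sublattices consecutively by $l\in\mathbb Z$. The uncoupled equations are exponentially stable, so variation of constants expresses such a solution through its spike displacements $\delta t_l$. By (6) and (13), these satisfy, in the two cases,
$$\delta t_l=\sum_{j\ge1}(W_ja_j+b_j)\delta t_{l-j},\qquad\text{or}\qquad\delta t_l=\hat W_m\sum_{j\ge1}a_j\delta t_{l-j}.$$
Conversely, every solution of the recursion with at most polynomial backward growth gives such a linearized solution. These sequences thus form a finite-dimensional shift-invariant space, on which the monodromy acts as the $Q$-th power of the shift. Such a space is spanned by sequences $l^p\zeta^l$, here with $|\zeta|\ge1$. The sequences with $0\le p\le p_0$ solve the recursion exactly when $\zeta$ is a zero of order greater than $p_0$. This proves the claim.

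By (L), the eigenvalue 1 of $M_\parallel$ is simple, with eigenvector $\varphi$. Let $\ell(z)$ be the corresponding left eigenvector applied to the sublattice averages of $z$, normalized by $\ell(\varphi)=1$. We observe the network at the times
$$T_0=0,\qquad T_{k+1}=T_k+\tilde T+s(k),\qquad s(k)=-\ell(z(k)),\qquad z(k)=Z(T_k)-Z^*(0).\tag{15}$$
The linear part of the map $z(k)\mapsto z(k+1)$, with coupling $K_0$, is $\mathcal M=M-\varphi\ell$. In it the neutral eigenvalue is replaced by zero.

Only finitely many different matrices occur in $\mathcal M$. Under (T) there is therefore a norm $\|\cdot\|_*$, equivalent to $\|\cdot\|$ uniformly in $N$ and $P$, such that
$$\|\mathcal Mz\|_*\le\lambda\|z\|_*.\tag{16}$$

### 4.3 Periodic solution of a truncated network

The crosstalk is small in the mean, but it may be large at individual neurons. We therefore truncate the nonlinearity first.

Fix a small $\eta$, and let $\chi u$ be the $\eta$-small point nearest to $u$. The map $\chi$ is a projection on a convex set, so it is 1-Lipschitz. By (9), $R\circ\chi$ is globally Lipschitz with constant $C\sqrt\eta$. With $u_i=(z_i,h_i,-\ell(z))$, a periodic solution of the truncated network satisfies
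$$z=\mathsf Az+\mathsf Bh-\varphi\ell(z)+R^z(\chi u),\qquad h=K\tilde o(u)+I^\times,\tag{17}$$
where $\tilde o(u)=\mathsf Cz+\mathsf Dh+R^o(\chi u)$. By Lemma 1, $\tilde o$ is Lipschitz from $|\cdot|$ to $|\cdot|_\infty$.

Consider the linear system obtained by replacing $K$ with $K_0$, dropping the remainders and $I^\times$, and adding sources $g_1,g_2$ to the two equations. Its solution is
$$z=(1-\mathcal M)^{-1}(g_1+\mathsf B\mathsf Gg_2),\qquad h=\mathsf G(K_0\mathsf Cz+g_2).$$
This solution operator is bounded by (16). The other terms in (17) have Lipschitz constant $C(\sqrt\eta+\|K-K_0\|)$. The contraction principle gives a unique solution $u^\circ$, and for every trial pair $(z,h)$,
$$\|u-u^\circ\|\le C\,\|\text{residual of }(z,h)\text{ in (17)}\|.\tag{18}$$
This argument applies to any coupling sufficiently close to $K_0$ and to any source in place of $I^\times$.

Taking the trial pair to be zero, and then solving the first equation of (17) neuron by neuron, we find
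$$\|u^\circ\|\le C\sqrt\alpha,\qquad |z_i^\circ|\le C(|h_i^\circ|+|s^\circ|).\tag{19}$$
Hence there is a constant $\eta'>0$ such that $|h_i^\circ|_\infty\le2\eta'$ implies that $u_i^\circ$ is $\eta/2$-small. The truncation can affect only the set
$$B_0=\{i:|h_i^\circ|_\infty>2\eta'\}.$$

### 4.4 Number of neurons affected by the truncation

We show that, with probability at least $1-CN^{-3}$,
$$\varepsilon^2:=\frac1N\sum_{i\in B_0}(1+|u_i^\circ|)^2\le e^{-c/\alpha}.\tag{20}$$
Put $\nu=\lceil Ne^{-c_1/\alpha}\rceil$ and $\beta=\nu/N$, with $c_1$ chosen below. For small $\alpha$ we have $\beta\le2\alpha$.

*Removing a set of neurons.* Fix a set $B$ of size $\nu$. In (17), replace $K$ by $1_{B^c}K1_{B^c}$ and $I^\times$ by $1_{B^c}(K1_{B^c}y^*-I^*)$. By (11) the coupling changes by $O(\kappa(\beta))$, and the new source has norm $O(\sqrt\alpha)$. The modified equations thus have a unique solution $u^B$, with $\|u^B\|\le C\sqrt\alpha$. Define
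$$y^B=y^*+\tilde o(u^B),\qquad X=1_B(K1_{B^c}y^B-I^*).$$

For $i\in B$ we have $h_i^B=0$, so $|y_i^B|_\infty\le C$ by the argument for (19). The residual of $u^B$ in the original equations is $X+K1_By^B$. Therefore (18) gives $\|u^\circ-u^B\|\le C(\|X\|+\sqrt\beta)$. The identity
$$1_Bh^\circ=X+1_BK\big[1_By^B+\tilde o(u^\circ)-\tilde o(u^B)\big]$$
and (11) now give, at every time $t$,
$$\|1_Bh^\circ(t)\|\le\|X(t)\|+C\kappa(\beta)(\|X\|+\sqrt\beta).\tag{21}$$

*Distribution of $X$.* For $i\in B$,
$$X_i(t)=X_i^{(1)}(t)+\sum_{\mu>1}\sum_{m\ne0}\hat W_m\omega^{mq_i^\mu}g_{\mu m}(t),\qquad g_{\mu m}=\langle\xi^{\mu m},1_{B^c}y^{B,\rm PP}\rangle,$$
where $X^{(1)}$ collects pattern 1, the inhibition and $-I^*$. At every time, $\|1_{B^c}y^B(t)-y^*(t)\|\le C\sqrt\alpha$ and $y^*(t)\in H_\parallel$. The estimate on the Gram matrix therefore gives
$$|X_i^{(1)}(t)|^2+\sum_{\mu,m}|g_{\mu m}(t)|^2\le C\alpha\qquad(i\in B,\ t\in\mathcal I).\tag{22}$$

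Let $\mathcal G_B$ be the event that the modified equations are defined, have a unique solution, and that (22) holds. It contains $\mathcal G$, and it is determined by pattern 1 and the phases of the neurons outside $B$. Condition on these variables only. On $\mathcal G_B$, the functions $X_i$, $i\in B$, are then independent, and the terms with different $\mu$ are independent and centered.

Hoeffding's inequality and (22) give $\mathbb E\exp(X_i(t)^2/C\alpha)\le2$ for every $t$. By Jensen's inequality in time, $Y_i=X_i(t)^2+|X_i|^2$ satisfies $\mathbb E\exp(Y_i/C_1\alpha)\le2$, with $C_1$ independent of $c_1$. Choose $c_1=\eta'^2/(48C_1)$. Markov's inequality gives
$$\mathbb P\Big(\mathcal G_B,\ \sum_{i\in B}Y_i>\nu\eta'^2/4\Big)\le2^\nu e^{-12c_1\nu/\alpha}.$$
There are at most $(e^{1+c_1/\alpha})^\nu$ sets $B$, so the sum of these probabilities is at most $e^{-10c_1\nu/\alpha}$. This is at most $N^{-5}$, because either $c_1/\alpha\ge\frac12\ln N$ or $\nu\ge\sqrt N$.

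*Uniformity in time.* Let $\vartheta=\max(e^{-c_1/(2\alpha)},N^{-2})$. Take a grid in $\mathcal I$ with $O(1/\vartheta)$ points and mesh at most $\vartheta$, containing 0 and all $t_q$. Outside an event of probability $CN^{-3}$, we have $\|X(t)\|^2+\|X\|^2\le\beta\eta'^2/4$ for all $B$ and all grid points.

By (21), $\|1_Bh^\circ(t)\|<\eta'\sqrt\beta$ at the grid points. So at each of them fewer than $\nu$ neurons have $|h_i^\circ(t)|\ge\eta'$. Integrating (21) in time also gives $\|1_Bh^\circ\|\le C\sqrt\beta$ for all $B$ of size $\nu$.

The function $h^\circ$ is right-continuous, and it is Lipschitz between the times $t_q$. Lemma 1 and (17) give $\|\dot h^\circ\|\le C$ for its piecewise derivative. Within a grid cell, $h_i^\circ$ varies by at most $\sqrt\vartheta\,|\dot h_i^\circ|$. Chebyshev's inequality thus yields
$$|B_0|\le C(\nu-1)/\vartheta+CN\vartheta\le CNe^{-c_1/(2\alpha)}+C/N.$$
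Since $|B_0|$ is an integer, we may drop the last term after doubling $C$. Covering $B_0$ by $\lceil|B_0|/\nu\rceil$ sets of size $\nu$ gives $\|1_{B_0}h^\circ\|^2\le C(|B_0|+\nu-1)/N$. Together with (19), this proves (20). By a union bound, (20) holds for all $P$ choices of the retrieved pattern with probability at least $1-1/N$.

*Error-free orbits.* If $\alpha<c/\ln N$, then (20) forces $B_0=\emptyset$. No neuron is truncated, so $u^\circ$ is a periodic solution of the true network, with period $\tilde T+s^\circ$.

For any $z$, the second equation of (17) determines $h$ as a Lipschitz function of $z$. The resulting truncated return map is $\mathcal M$ plus a map with Lipschitz constant $C(\sqrt\eta+\sqrt\alpha)$. It is a contraction by (16). At fixed $N$, each $h_i$ depends continuously on $z$ in $|\cdot|_\infty$. Hence all $u_i$ remain $\eta$-small near $z^\circ$, and there the truncated return map is the true one. With Lemma 1 and (19), we have proved the following.

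**Theorem 1.** *Assume (R), (L) and (T). There is $c>0$ such that, for large $N$ and $P\le cN/\ln N$, the following holds with probability at least $1-1/N$. For every pattern $\mu$, the network has an exponentially orbitally stable periodic solution of period $\tilde T+O(\sqrt\alpha)$. On it every neuron $i$ fires exactly once per period, within $\Delta/4$ of $(q_i^\mu+\frac12)\Delta$. The root-mean-square timing error is $O(\sqrt\alpha)$.*

By reducing $\eta$, the tolerance $\Delta/4$ can be replaced by any fixed positive number.

Suppose that $v^*$ meets the threshold only twice per period, transversally. For $\eta$-small $u$, the potential is $C^1$-close to $v_q^*$, so rule (2) counts exactly its upward crossings. Theorem 1 then holds for the spike rule of [12] as well.

## 5. Retrieval process with extensively many patterns

When $P$ is proportional to $N$, the set $B_0$ need not be empty, and we make no claim about how its neurons fire. We assume (E) and compare the true trajectory with $u^\circ$.

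In a cycle of (15), let $h(t)=I(T_k+t)-I^*(t)$. Put
$$\delta u=u-u^\circ,\qquad d=\|\delta u\|,\qquad r=R(u)-R(\chi u^\circ).$$
Subtracting (17) from the true equations gives
$$\delta h=K(\mathsf C\delta z+\mathsf D\delta h+r^o),\qquad\delta z'=\mathsf A\delta z+\mathsf B\delta h-\varphi\ell(\delta z)+r^z.\tag{23}$$

*The projected remainder is small.* Let $B=B_0\cup\{i:|\delta u_i|>\sqrt d\}$. Then $|B|/N\le\varepsilon^2+d$. Outside $B_0$ we use (9). On $B_0$ we use $|r_i|\le C(1+|u_i^\circ|+|\delta u_i|)$, which follows from (9) at the point zero. Splitting $r=1_{B^c}r+1_Br$ and applying (11) to the second part, we obtain
$$\|\Pi r\|\le C(\eta+\sqrt d)^{1/2}d+C\kappa(\varepsilon^2+d)(d+\varepsilon).$$
Thus for any $\gamma>0$ we can choose $\eta$, $d_0$ and the bound on $\alpha$ so that $\sqrt\alpha\le\gamma$ and
$$d\le d_0\quad\Longrightarrow\quad\|\Pi r\|\le\gamma(d+\varepsilon).\tag{24}$$
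The constants in (25)–(28) do not depend on $\gamma$.

*The input stays small during a cycle.* Let $\hat z=\Pi\delta z$. Since $K=K\Pi$, equations (14), (23) and (24) give, for $d\le d_0$,
$$\delta h=\mathsf GK_0\mathsf C\hat z+O(\gamma(d+\varepsilon)),\qquad\text{and hence}\qquad d\le C(\|\delta z\|+\varepsilon).\tag{25}$$

To justify the premise $d\le d_0$, replace $\delta h$ by $1_{[0,t]}\delta h$ and call the resulting distance $d(t)$. By causality, the stopped input satisfies the first equation of (23) with its own remainder and with $1_{[0,t]}$ in front of the right side. The operator $1_{[0,t]}K_0\mathsf D$ is nilpotent of order at most $Q+1$. So $d(t)\le d_0$ implies $d(t)\le C(\|\delta z\|+\varepsilon)$.

The function $d(t)$ is continuous, and $d(0)\le C\|\delta z\|$. It therefore never reaches $d_0$ if $\|\delta z\|+\varepsilon\le d_1:=d_0/(2C)$. Under this condition (25) holds.

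*Iteration over cycles.* Define
$$E(0)=\|\delta z(0)\|,\qquad E(k+1)=\lambda E(k)+\|\delta h(k)\|+|\delta s(k)|.$$
Lemma 2 and Minkowski's inequality give
$$\|\delta z(k)\|\le C(E(k)+\varepsilon).\tag{26}$$
Apply $\Pi$ to the second equation of (23), and use (24)–(26) and $\delta s=-\ell(\hat z)$. While $\|\delta z(k)\|+\varepsilon\le d_1$, we get
$$\hat z(k+1)=\mathcal M\hat z(k)+O(\gamma E(k)+\varepsilon),\tag{27}$$
$$E(k+1)\le(\lambda+C\gamma)E(k)+C\|\hat z(k)\|+C\varepsilon.\tag{28}$$

Let $\mathcal V=\|\hat z\|_*+\varpi E$. Choose $\varpi>0$ small, and then $\gamma$ small compared with $\varpi$. By (16), (27) and (28),
$$\mathcal V(k+1)\le\lambda_1\mathcal V(k)+C\varepsilon,\qquad\lambda_1<1.$$
If $\|\delta z(0)\|$ and $\alpha$ are small enough, induction shows that the condition involving $d_1$ and the bound $|s(k)|\le\Delta/4$ hold for every $k$, and that
$$\|\delta u(k)\|\le C\big(\lambda_1^k\|\delta z(0)\|+\varepsilon\big).\tag{29}$$

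Say that neuron $i$ fires *correctly* in cycle $k$ if it fires exactly once in $[T_k,T_{k+1})$, within $\Delta/4$ of $T_k+(q_i^1+\frac12)\Delta$. By Lemma 1, this holds whenever $i\notin B_0$ and $|\delta u_i|\le\eta$. The remaining neurons form a fraction at most $\varepsilon^2+\|\delta u\|^2/\eta^2$. Combining (19), (20) and (29) gives our main result.

**Theorem 2.** *Assume (R), (E), (L) and (T). There are constants $\alpha_0,\delta_0,c,C>0$ and $\lambda<1$ such that, for $\alpha\le\alpha_0$, the following holds with probability at least $1-1/N$, simultaneously for all $P$ patterns. For every initial state with $\delta:=\|Z(0)-Z^*(0)\|\le\delta_0$, and every $k\ge0$,*
$$\|Z(T_k)-Z^*(0)\|+|T_{k+1}-T_k-\tilde T|\le C(\sqrt\alpha+\lambda^k\delta).$$
*The fraction of neurons that do not fire correctly in cycle $k$ is at most*
$$C\big[e^{-c/\alpha}+\lambda^{2k}(\delta^2+\alpha)\big].$$
*If $P\le cN/\ln N$, all these trajectories converge exponentially to the orbit of Theorem 1.*

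The initial state may depend on all the patterns. Because the norm is a root mean square, a fixed small fraction of the neurons may start anywhere in a given bounded set.

## 6. Phase transition due to the loss of transverse stability

### 6.1 Growth of the other patterns

Assume (R), (E) and (L). Let $P\ge2$, and suppose that some $D_m$ has a zero with $|\zeta|>1$.

Repeat the derivation of (26)–(28) with $u^\circ=0$ and $B_0=\emptyset$. The first equation of (23) now has the source $I^\times$. By (14), the estimates hold with $\sqrt\alpha$ in place of $\varepsilon$, as long as $\|z(k)\|\le d_1/2$.

Write $\hat z=z_++z_-$, where $z_+$ is the spectral component for the eigenvalues of $\mathcal M$ of modulus greater than one. By (L), it lies in the sum of the $H_{\mu m}$. There are constants $1<\Lambda'<\Lambda$ and uniformly equivalent norms such that
$$\|\mathcal Mz_+\|_*\ge\Lambda\|z_+\|_*,\qquad \|\mathcal Mz_-\|_*\le\Lambda'\|z_-\|_*.$$
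Put $\mathcal V=\|z_+\|_*-\|z_-\|_*-\varpi E$. Choosing first $\varpi$ and then $\gamma$ small, we obtain
$$\mathcal V(k+1)\ge\tfrac12(\Lambda+\Lambda')\mathcal V(k)-C\sqrt\alpha.\tag{30}$$

Let $(p_q)$ be an unstable eigenvector of $M_m$ with $\max_q|p_q|=1$, and start from
$$z_i(0)=\delta\operatorname{Re}\big(\xi_i^{2m}p_{q_i^1}\big),$$
a perturbation along pattern 2. Replacing $f_{q2m}$ by $\tilde f_{q2m}$ shows that this vector is within $C\delta\sqrt\alpha$ of the unstable subspace. After multiplying $p$ by $\mathrm i$ if necessary, its norm is at least $c\delta$. Hence $\mathcal V(0)\ge c\delta$ for small $\varpi$.

If $\delta\ge C\sqrt\alpha$, then (30) makes $\mathcal V$ grow geometrically. There must be a first $k$ with $\|z(k)\|>d_1/2$. At that step $\mathcal V>0$, so $\|z_+\|_*\ge\varpi E\ge c$ by (26). The whole orbit $Z^*$ lies in $H_\parallel$, which is orthogonal to the transverse spaces. This proves the following.

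**Theorem 3.** *Assume (R), (E) and (L), and let some $D_m$ have a zero outside the closed unit disc. There are $\alpha_0,\delta_0,\delta_1,C>0$ such that, for $P\ge2$ and $\alpha\le\alpha_0$, the following holds for every pattern with probability at least $1-1/N$. For each $\delta\in[C\sqrt\alpha,\delta_0]$, some perturbation that displaces each neuron by at most $\delta$ carries the network to a distance at least $\delta_1$ from the entire perfect retrieval orbit.*

At fixed $P\ge2$, a perturbation that vanishes as $N\to\infty$ thus becomes macroscopic.

### 6.2 Critical point for Hodgkin–Huxley neurons

Take the Hodgkin–Huxley equations, with $\theta=0$, leak rate $g=0.3\ \mathrm{ms}^{-1}$ and leak potential $v_L$. Suppose that
$$W_1>W_q\quad(q\not\equiv1),\qquad 10\ \mathrm{ms}\le\tau_{{\rm IP},1}<\tau_{{\rm PP},1}.\tag{31}$$
Put $\gamma_P=1/\tau_{{\rm PP},1}$ and $\gamma_I=1/\tau_{{\rm IP},1}$. In units of ms and mV, we parametrize the couplings by
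$$\frac{W_1A_{\rm PP}}{Q(\tau_{{\rm PP},1}-\tau_{{\rm PP},2})}=(g-\gamma_P)\Delta e^{\gamma_P\Delta},\qquad 
\frac{A_{\rm IP}}{Q(\tau_{{\rm IP},1}-\tau_{{\rm IP},2})}=(g-\gamma_I)\Delta'e^{\gamma_I\Delta}.\tag{32}$$
In this subsection and in Appendix B, constants are independent of $\Delta$.

Appendix B shows that for every large $\Delta$ there is $\Delta'=\Delta+O(1)$ for which (R) and (E) hold, with two transversal threshold crossings per period. It also gives
$$c_0=(\gamma_I-\gamma_P)\Delta+O(1),\qquad|\Gamma(s)|\le2e^{-0.105s},\qquad\lim_{\Delta\to\infty}\Gamma(s)=e^{-gs}.\tag{33}$$
Since $\gamma_P<\gamma_I\le0.1$, substitution in (6) yields $|a_j|+|b_j|\le Ce^{-\gamma_P(j-1)\Delta}$. By dominated convergence,
$$W_1a_1\to-\frac{\gamma_P}{\gamma_I-\gamma_P},\qquad b_1\to\frac{\gamma_I}{\gamma_I-\gamma_P}.$$

Using $D_\parallel(1)=0$, we can factor
$$D_\parallel(\zeta)=(1-\zeta^{-1})\Big[1+\sum_{j\ge2}(W_ja_j+b_j)(\zeta^{-1}+\cdots+\zeta^{1-j})\Big].$$
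The bracket tends to one uniformly on $|\zeta|\ge1$, so (L) holds for large $\Delta$. On the same set, uniformly,
$$D_m(\zeta)\to1+\frac{\hat W_m}{W_1}\frac{\gamma_P}{\gamma_I-\gamma_P}\zeta^{-1}.$$
If the limit has no zero in $|\zeta|\ge1$, neither has $D_m$ for large $\Delta$. If it has a zero in $|\zeta|>1$, so has $D_m$, by Hurwitz's theorem. We arrive at the following.

**Theorem 4.** *For Hodgkin–Huxley neurons satisfying (31), let*
$$\Theta=\frac{\max_m|\hat W_m|}{W_1}\cdot\frac{\tau_{{\rm IP},1}}{\tau_{{\rm PP},1}-\tau_{{\rm IP},1}}.$$
*For every sufficiently large $\Delta$, there are couplings of the form (32) for which (R), (E) and (L) hold. If $\Theta<1$, Theorems 1 and 2 apply. If $\Theta>1$, Theorem 3 applies.*

Consider the window of [12], with $Q=10$ and $\tau_{{\rm IP},1}=10$ ms. It has $W_{-q}=-W_q$ and a strict maximum at $q=1$. Parseval's identity and the triangle inequality give
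$$\frac{\sqrt2}{10}\le\frac{\max_m|\hat W_m|}{W_1}<1.$$
For $\tau_{{\rm PP},1}=20$ ms we have $\Theta<1$, and the capacity is extensive. For $\tau_{{\rm PP},1}=11$ ms we have $\Theta\ge\sqrt2$. In that case the criterion of [12] is satisfied, but storing a second pattern already makes retrieval unstable.

## 7. Discussion

We have extended the linear theory of the retrieval state at fixed $P$ to a nonlinear theory of finite networks with extensively many patterns. The orders $N/\ln N$ and $N$, and the exponentially small residual error, are those known for the Hopfield model [2–4]. The hypotheses involve only one periodically driven neuron and the scalar functions (7).

The Fourier coefficients of the learning window have distinct roles. Vanishing of the zeroth coefficient removes the mean crosstalk, as found in [11]. The other coefficients determine whether the patterns that are not being retrieved can grow. A balanced window alone therefore does not guarantee multiple storage. This is a spiking counterpart of the instability found by mean-field theory for spin networks in [7].

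The results have limits. We have not computed $\alpha_0$ or $\delta_0$, and we prove no matching upper bound on the capacity. Transverse zeros exactly on the unit circle are not covered. The regime of Theorem 4 was chosen because it can be controlled analytically. Its hyperpolarizations are unphysiologically large, and its voltage-gated currents are small. For the amplitudes simulated in [12], conditions (T) and (E) remain to be checked by a single-neuron computation.

## Appendix A. Proofs of the single-neuron estimates

**Proof of Lemma 1.** The bound on $f$, the boundedness of $w$ and $\rho$, and the dead time give $|\Psi(u)|\le C(1+|u|)$. This proves (9) when $d=|u-u^\circ|$ exceeds a fixed constant. We may therefore assume that $\epsilon=\eta+d$ is small.

Let $\delta x$ solve the variational equation with data $u-u^\circ$. Gronwall's inequality gives
$$|x_u-x_q^*|_\infty\le C|u|,\qquad|x_u-x_{u^\circ}|_\infty\le Cd,\qquad|x_u-x_{u^\circ}-\delta x|_\infty\le C\epsilon d.$$
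By (R), the set where $v_u\ge\theta$ lies in two intervals, each shorter than $\tau_r$. One belongs to the previous reference spike and is covered by the dead time encoded in $\rho$. The other begins near $t_q$, where $c_0>0$ forces a crossing. There is thus exactly one spike, at a time $\tau=t_q+O(|u|)$.

Let $\tau^\circ$ be the spike time for $u^\circ$. Between $\tau$ and $\tau^\circ$ we have $\dot v_{u^\circ}=c_0+O(\epsilon)$, because $|h^\circ|_\infty\le\eta$. The Cauchy–Schwarz inequality gives $|\int_{t_q}^\tau(h-h^\circ)|\le C\sqrt\epsilon\,d$. Therefore
$$0=v_u(\tau)-v_{u^\circ}(\tau^\circ)=\delta v(t_q)+O(\sqrt\epsilon\,d)+(c_0+O(\epsilon))(\tau-\tau^\circ),$$
so that $\tau-\tau^\circ=-\delta v(t_q)/c_0+O(\sqrt\epsilon\,d)$.

Since $S'$ is piecewise smooth with one jump, $S'(\cdot-t)-S'(\cdot-t_q)$ has $L^2$ norm at most $C|t-t_q|^{1/2}$. Integrating over $t$ from $\tau^\circ$ to $\tau$ proves (9) for the output. The calculation used at the spike time also gives
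$$x_u(\tilde T+s)-x_{u^\circ}(\tilde T+s^\circ)=\delta x(\tilde T)+\dot x_q^*(0)(s-s^\circ)+O(\sqrt\epsilon\,d).$$
The final values of $\sigma$ and $\rho$ are smooth functions of $(z,\tau,s)$. This completes the proof of (9). The last assertions of the lemma hold because $S$ is Lipschitz. ∎

**Proof of Lemma 2.** The bound on $f$ and the dead time give
$$|z(k)|\le C\Big[1+\lambda^k|z(0)|+\sum_{j<k}\lambda^{k-1-j}|h(j)|\Big].\tag{A1}$$
This proves the assertion for arbitrary $u^\circ$.

For (10), it suffices to find $k_0$ such that
$$|z(k_0)-z^\circ|\le\tfrac12|z(0)-z^\circ|+Cp,\qquad p=\max_{j<k_0}\big(|h(j)-h^\circ|+|s(j)-s^\circ|\big).\tag{A2}$$
One then iterates (A2), using $|z'(u)-z^\circ|\le C|u-u^\circ|$ from (9) for the intermediate steps.

Use (9) in a norm in which $\mathsf A$ is a contraction. It gives $\epsilon_1>0$ such that (A2) holds for all large $k_0$ whenever $\eta$, $p$ and $|z(0)-z^\circ|$ are at most $\epsilon_1$. By (A1), there is $C_2$ such that (A2) also holds for all large $k_0$ when $|z(0)-z^\circ|\ge C_2$.

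Now let $|z(0)-z^\circ|\le C_2$, and first take $h=s=0$. Condition (E), local stability and compactness imply that $x-x_q^*\to0$ uniformly in the initial state. Eventually $v\ge\theta$ only in intervals shorter than $\tau_r$, separated by gaps longer than $\tau_r$. After one such gap the neuron fires once per cycle, near $t_q$. Hence $\sigma$ and $\rho$ converge uniformly as well.

The same argument, with continuous dependence of $x$ over $k_0$ cycles, gives a large $k_0$ and $\epsilon_2\in(0,\epsilon_1]$ such that $|z(k_0)-z^\circ|\le\epsilon_1/2$ whenever $\eta,p\le\epsilon_2$. With the two preceding cases, this proves (A2) for $p\le\epsilon_2$. For $p>\epsilon_2$, (A2) follows from (A1) by enlarging $C$. ∎

## Appendix B. The Hodgkin–Huxley equations under strong coupling

Let $w=(m,n,1-h)$ in the usual notation for the gates [19]. The equations are
$$\dot v=-g(v-v_L)+I_{\rm ion}+I,\qquad\dot w_l=p_l(v)-r_l(v)w_l,$$
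$$I_{\rm ion}=-120w_1^3(1-w_3)(v-50)-36w_2^4(v+77),$$
with $g=0.3$, $v_L=-54.4$ and
$$p_1=\frac{0.1(v+40)}{1-e^{-(v+40)/10}},\qquad p_2=\frac{0.01(v+55)}{1-e^{-(v+55)/10}},\qquad p_3=\frac1{1+e^{-(v+35)/10}},$$
$$r_1=p_1+4e^{-(v+65)/18},\qquad r_2=p_2+0.125e^{-(v+65)/80},\qquad r_3=p_3+0.07e^{-(v+65)/20}.$$
For all real $v$,
$$p_l\le Ce^{v/11},\quad|p_l'|\le Cp_l,\quad|r_l'|\le Cr_l,\quad1+|v|\le C\min(r_1,r_2),\quad r_l\ge0.11.\tag{B1}$$
Only the last bound needs checking.

- For $r_1$, the second term exceeds $0.9$ when $v\le-40$, and $p_1\ge1$ otherwise.
- For $r_2$, the second term exceeds $0.11$ when $v\le-55$. Otherwise $p_2\ge0.1+0.005(v+55)$, and the second term is at least $0.11[1-(v+55)/80]$.
- For $r_3$, put $x=e^{(v+65)/20}$, so that $r_3=0.07/x+x^2/(x^2+e^3)$. If $x^2\ge2.9$, the second term suffices. Otherwise $r_3\ge0.07/x+x^2/23\ge3(0.035^2/23)^{1/3}>0.11$.

By (B1), along any solution,
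$$|I_{\rm ion}|\le CH,\qquad H:=\sum_lr_lw_l=\sum_l(p_l-\dot w_l).\tag{B2}$$
We now take $I=I^*$ from (5) and (32), with $|\Delta'-\Delta-v_L|\le1$. All estimates are uniform in this range of $\Delta'$.

**The passive response.** The periodic solution of $\dot V=-gV+I^*$ is
$$V(t)=\sum_{j\Delta\le t}\Big[\Delta\frac{W_{-j}}{W_1}G_P(t-j\Delta)-\Delta'G_I(t-j\Delta)\Big].$$
For a kernel with slow rate $\gamma$ and fast rate $\gamma'$, we have $G(t)=e^{\gamma(\Delta-t)}\psi(t)$, where
$$\psi(t)=(g-\gamma)\int_0^te^{-(g-\gamma)(t-s)}\big(1-e^{-(\gamma'-\gamma)s}\big)\,ds.$$
The function $\psi$ is comparable to $\min(t^2,1)$, and $1-\psi$ and $\psi'$ decay exponentially.

Write $t=j\Delta+s$ with $|s|\le\Delta/2$. Spikes before $(j-1)\Delta$ contribute $O(\Delta e^{-\gamma_P\Delta/2})$. For $s\le0$ this gives
$$V=e^{-\gamma_Is}\Big[\Delta\frac{W_{1-j}}{W_1}e^{(\gamma_I-\gamma_P)s}-\Delta'+o(1)\Big].$$
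For $s\ge0$, inhibition dominates the contribution of the spike at $j\Delta$, and
$$V\le\Delta\Big(\frac{W_{1-j}}{W_1}-1\Big)+C+C\Delta\min(s,1)-c\Delta e^{\gamma_I\Delta/2}\min(s^2,1).$$
By (31), these estimates imply
$$V(t)\le C-c\Delta\min\{1,\operatorname{dist}(t,\tilde T\mathbb Z)\},\qquad V(0)=\Delta-\Delta'+o(1).\tag{B3}$$
On any interval $[-C/\Delta,0]$, the series for $V$ also gives $V=O(1)$ and $\dot V=(\gamma_I-\gamma_P)\Delta+O(1)$.

**Every solution approaches the passive response.** Every solution eventually satisfies $|v|\le C\Delta e^{\gamma_I\Delta}$. Count time from a multiple of $\tilde T$ after this has happened.

On $[1,0.9\Delta]$ inhibition dominates, so $I^*\le0$. There $\dot v\le-g(v-v_L)$ whenever $v\ge50$. Since $0.4g>\gamma_I$, we get $v\le50$ on $[0.4\Delta,0.9\Delta]$.

Let $t_*>0.9\Delta$ be the first later time at which $v=1+\max(50,\sup V)$. On $[0.4\Delta,t_*)$ the $p_l$ are bounded. By (B2), $|I_{\rm ion}|$ has bounded integral over unit intervals there. Variation of constants then gives $|v-V|\le C$ on $[0.8\Delta,t_*)$.

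By (B1) and (B3), each $p_l$ has integral $O(1/\Delta)$ per period in this range. The gating equations give $w_l=O(1/\Delta)$ on $[0.85\Delta,t_*)$. There $H$ also has integral $O(1/\Delta)$ per period, by (B2). Consequently
$$v=V+v_L+O(1/\Delta)\quad\text{on }[0.9\Delta,t_*).\tag{B4}$$
This forces $t_*=\infty$.

**Contraction.** Take two solutions $x,\tilde x$ satisfying (B4), so that $|v-\tilde v|\le1$. By (B1), their difference obeys
$$\delta\dot x=\big[-\operatorname{diag}(g,r_1,r_2,r_3)+\mathsf E(t)\big]\delta x,\qquad|\mathsf E|\le C\Big(H+\tilde H+\sum_lp_l\Big).$$
The variational equation along either solution has the same form. The integral of $|\mathsf E|$ per period is $O(1/\Delta)$.

For large $\Delta$, Gronwall's inequality bounds the propagator over a time $s$ by $2e^{-0.105s}$. At fixed $s$, the propagator differs from the diagonal one by $O(1/\Delta)$. It follows that $x(k\tilde T)$ is a Cauchy sequence, and that all solutions converge to one exponentially stable periodic solution $x^*$. This proves (E) and the statements about $\Gamma$ in (33).

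The solution $x^*$ is interior because all opening and closing rates are positive. It depends continuously on $\Delta'$ by the implicit function theorem.

**Threshold crossings.** By (B3) and (B4), $v^*(0)=\Delta-\Delta'+v_L+o(1)$. The intermediate value theorem gives a $\Delta'$ in the chosen range with $v^*(0)=0$.

The same estimates show that $v^*<0$ except within $C/\Delta$ of $\tilde T\mathbb Z$. On $[-C/\Delta,0]$ the potential is bounded, so
$$\dot v^*=I^*+O(1)=(\gamma_I-\gamma_P)\Delta+O(1).$$
This gives the value of $c_0$ in (33) and completes the proof of (R).

Finally, on $(0,C/\Delta]$ and wherever $|v^*|\le1$, we have $\dot v^*=c_0+O(1)-(1+o(1))Lt$, with $L=|S_{\rm IP}'(0)|/Q$. Hence $v^*>0$ for $0<t\le3c_0/(2L)$, and every later zero in this interval has negative slope. There are thus exactly two threshold crossings per period, and both are transversal.

## References

[1] Z. Nádasdy, H. Hirase, A. Czurkó, J. Csicsvari and G. Buzsáki, J. Neurosci. 19, 9497 (1999).

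[2] R. J. McEliece, E. C. Posner, E. R. Rodemich and S. S. Venkatesh, IEEE Trans. Inf. Theory 33, 461 (1987).

[3] C. M. Newman, Neural Networks 1, 223 (1988).

[4] J. Komlós and R. Paturi, Neural Networks 1, 239 (1988).

[5] P. Murer and H.-A. Loeliger, Online memorization of random firing sequences by a recurrent neural network, arXiv:2001.02920.

[6] K. Mimura, M. Kawamura and M. Okada, J. Phys. A 37, 6437 (2004).

[7] M. Aguilera and D. De Martino, Storing infinite dynamical attractors in nonreciprocal associative neural networks, arXiv:2609.07341.

[8] S. Scarpetta and F. Giacco, Associative memory of phase-coded spatiotemporal patterns in leaky integrate and fire networks, arXiv:1210.6789.

[9] S. Scarpetta and A. de Candia, Information capacity of a network of spiking neurons, arXiv:1906.05584.

[10] H. Aguettaz and H.-A. Loeliger, Continuous-time neural networks can stably memorize random spike trains, arXiv:2408.01166.

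[11] M. Yoshioka, The spike-timing-dependent learning rule to encode spatiotemporal patterns in a network of spiking neurons, arXiv:cond-mat/0110070.

[12] M. Yoshioka, Linear stability analysis of retrieval state in associative memory neural networks of spiking neurons, arXiv:cond-mat/0209686.

[13] W. Gerstner, J. L. van Hemmen and J. D. Cowan, Neural Comput. 8, 1653 (1996).

[14] P. C. Bressloff and S. Coombes, Neural Comput. 12, 91 (2000).

[15] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. 80, 2109 (1998).

[16] M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).

[17] E. D. Sontag, IEEE Trans. Autom. Control 34, 435 (1989).

[18] R. Vershynin, Introduction to the non-asymptotic analysis of random matrices, arXiv:1011.3027.

[19] A. L. Hodgkin and A. F. Huxley, J. Physiol. 117, 500 (1952).
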